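# Recovering synapses among hidden neurons: a sharp threshold and the optimal recording time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We record $n$ neurons of a stochastic spiking network that contains arbitrarily many hidden neurons, and we want the synapses among the recorded ones. Rate functions, kernels and transmission delays are unknown. We assume no stationarity, weak coupling or degree bound.

Suppose that all synapses have onset of order at least $\alpha$, and that the recorded ones rise like $v^{\beta-1}$ after their delay, with size at least $w$. If $\beta<2\alpha$, the optimal recording time for exact recovery with error probability $\delta$ is of order
$$w^{-\frac{4\alpha-1}{2\alpha-\beta}}\log\frac{n}{w\delta}.$$
If $\beta\ge2\alpha$ and $w$ is small, no recording time suffices. In the discrete-time model of Duarte, Galves, Löcherbach and Ost, we show that exact recovery is always possible, and that hidden neurons do not change the optimal rate.

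## 1. Introduction

A recording covers a tiny part of a neural network. A correlation between two recorded neurons may come from a synapse, from hidden common input, or from a hidden relay. The problem of telling these apart goes back to Perkel, Gerstein and Moore [1].

### Previous results

- Duarte, Galves, Löcherbach and Ost [2] consistently estimate the presynaptic set of a neuron in the model of [3], provided that the whole set is recorded. Otherwise their error bound contains a term that grows at least linearly with the recording time $T$.
- Ost and Reynaud-Bouret [4] prove Lasso oracle inequalities under partial observation. These concern prediction rather than exact recovery.
- De Santis, Galves, Nappo and Piccioni [5] recover a synapse from two spike trains in continuous time. They need $T$ of order $D^2w^{-4}$, where $D$ bounds the in-degree and $w$ is the smallest synaptic effect. De Santis [6] refines their method. Synapses in this model act by instantaneous jumps, with no delay or leak.
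- Mossel and Sridhar [7] recover the undirected graph of a nonstationary linear Hawkes process of bounded degree in time $\log^{100}n$, and they allow hidden nodes. Their kernels also jump at lag zero.
- Linkerhägner et al. [8] show that time $\log n$ is necessary and sufficient for fully observed stationary Hawkes processes with sparse, weak interactions. Jin and Huang [9] give rank conditions for identifying Hawkes processes with latent components.

Real synapses have unknown delays and finite rise times. In practice they are inferred by assuming that a synapse produces a sharper feature in the cross-correlogram than the rest of the network can [10, 11]. To my knowledge, this separation has not been derived for nonlinear networks, and neither its limits nor its statistical cost were known.

### What is new

We prove the separation (Proposition 5). We then determine exactly when it permits recovery, with matching upper and lower bounds on the recording time (Theorem 1). A finite difference of a pairwise correlogram attains the optimal rate and also recovers directions, signs and delays (Theorem 2). Finally, we solve the partial observation problem of [2] under its basic assumptions, again at the optimal rate (Theorem 3).

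The guiding idea is that an indirect route between two neurons crosses at least two synapses, so its effect is twice as smooth. For stationary linear processes this can be read from Hawkes' spectral formula [12]; see [13] for approximate path expansions with hidden neurons. We prove it for nonlinear, nonstationary networks with resets, uniformly in the network size.

## 2. Results

### 2.1 The continuous-time model

Fix an integer $\alpha\ge1$ and a real number $K\ge2$. Let $I$ be a finite set of any size. Neuron $k\in I$ emits a spike train $N_k$ on $(0,\infty)$, and no two neurons fire simultaneously. Let $L_k(t)$ be its last spike strictly before $t$, or $0$ if there is none. Its input, potential and intensity are
$$V_k(t)=\sum_{l\ne k}\int h_{kl}(t-u)\,N_l(du),$$
$$U_k(t)=V_k(t)-\varrho_k e^{-\gamma_k(t-L_k(t))}V_k(L_k(t)),\qquad
\lambda_k(t)=\phi_k\big(t,\;t-L_k(t),\;U_k(t)\big).$$

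With $\varrho_k=0$ this is a nonlinear Hawkes process. With $\varrho_k=1$ the potential resets at each spike, as in the leaky Galves–Löcherbach model. The first two arguments of $\phi_k$ allow time-varying stimuli and refractory periods. We assume the following.

**(A1)** $\varrho_k\in[0,1]$ and $\gamma_k\in[1/K,K]$. Each $\phi_k\ge0$ is $C^{2\alpha}$, and its partial derivatives of orders $0,\dots,2\alpha$ are bounded by $K$.

**(A2)** For recorded $k$ and $a\ge1$, both $\phi_k(t,a,v)$ and $\partial_v\phi_k(t,a,v)$ are at least $K^{-1}e^{-K|v|}$.

**(A3)** Each $h_{kl}$ is left-continuous and vanishes on $(-\infty,0]$. Also $h_{kk}=0$, and for every $k$,
$$\sum_l\|h_{kl}\|\le K,\qquad\text{where}\quad \|h\|=\sum_{r=0}^{\alpha}\int_{\mathbb R}e^{u/K}\,|h^{(r)}|(du).$$

The derivatives in (A3) are distributional, and $h^{(\alpha)}$ may be a measure. Integrating from $+\infty$ gives
$$|h^{(r)}(u)|\le\|h\|e^{-u/K}\qquad(r<\alpha).\tag{1}$$
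Typical kernels are delayed multiples of
$$e_\alpha(u)=\frac{u^{\alpha-1}e^{-u}}{(\alpha-1)!}\mathbf 1_{u>0}.$$
Thus $\alpha=1$ allows jumps, and $\alpha=2$ allows postsynaptic potentials that rise linearly. As in [2], only the total *incoming* weight is bounded, and it need not be small.

### 2.2 The threshold and the optimal time

Let $\beta\ge\alpha$ be real. Call $h$ a **$\beta$-synapse** with delay $d\in[1/K,1]$, sign $\sigma=\pm1$ and size $W>0$ if $h=0$ on $(-\infty,d]$ and
$$Wv^{\beta-1}\le\sigma h(d+v)\le KWv^{\beta-1}\qquad(0<v\le1/K).$$

The recorded set is $F=\{1,\dots,n\}\subset I$. Consider all networks satisfying (A1)–(A3) in which each $h_{ij}$ with $i,j\in F$ is either zero or a $\beta$-synapse of size at least $w$. An estimator sees only the spike trains of $F$ on $(0,T]$.

Let $T^*(n,w,\delta)$ be the infimum of the times $T$ for which some estimator returns the directed graph $\{(j,i)\in F^2:h_{ij}\ne0\}$ with probability at least $1-\delta$ in every such network.

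**Theorem 1.** Let $K\ge K_0(\alpha,\beta)$. There are $c,C,w_0>0$, depending only on $\alpha,\beta,K$, such that the following hold for $n\ge2$, $0<w\le w_0$ and $0<\delta\le1/4$.

(a) If $\beta<2\alpha$, then
$$c\,w^{-\kappa}\log\frac n{w\delta}\le T^*(n,w,\delta)\le C\,w^{-\kappa}\log\frac n{w\delta},\qquad \kappa=\frac{4\alpha-1}{2\alpha-\beta}.$$

(b) If $\beta\ge2\alpha$, then $T^*(n,w,\delta)=\infty$.

When recorded and hidden synapses have the same order, $\kappa=4-1/\alpha$. This equals $3$ for jumps and $7/2$ for linear rise, compared with the usual parametric exponent $2$.

### 2.3 The estimator

Put $p=2\alpha-1$. Fix a nonzero smooth function $\chi:\mathbb R\to[0,1]$ supported in $(1,2)$. Cut the recording into $B=\lfloor T/4\rfloor$ blocks of length $4$, and measure time in each block from its start.

For an ordered pair $(j,i)$, call block $b$ *usable* if $i$ fires in it and exactly one spike of $j$ in the block precedes the first spike of $i$. Denote these two spike times by $s_b<t_b$. For a bin width $\varepsilon$, set
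$$Q(\tau)=\frac1B\sum_{b\text{ usable}}\chi(s_b)\mathbf 1\{\tau<t_b-s_b\le\tau+\varepsilon\},$$
$$\Delta(\tau)=\sum_{r=0}^p(-1)^r\binom pr Q(\tau-3r\varepsilon).$$
Report $j\to i$ if $|\Delta(\tau)|>C_1\varepsilon^{2\alpha}$ for some $\tau\in\varepsilon\mathbb Z\cap[3p\varepsilon,1+2\varepsilon]$. Let $\hat d$ be the smallest such $\tau$, and let $\hat\sigma$ be the sign of $\Delta(\hat d)$.

**Theorem 2.** Assume (A1)–(A3). There are $c,C,C_1,\varepsilon_0>0$, depending only on $\alpha$ and $K$, with the following property. For $\varepsilon\le\varepsilon_0$ and $T\ge4$, with probability at least
$$1-Cn^2\varepsilon^{-1}\exp(-cT\varepsilon^{4\alpha-1}),$$
both statements below hold for all recorded pairs.

1. If $h_{ij}=0$, then $j\to i$ is not reported.
2. If $h_{ij}$ is a $\beta$-synapse of size $W\ge C\varepsilon^{2\alpha-\beta}$, then $j\to i$ is reported, $\hat\sigma=\sigma$, and $|\hat d-d|\le2\varepsilon$.

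Here $\beta$ and $W$ may vary between pairs and need not be known.

### 2.4 The discrete-time model

In [2], the set $I$ is countable and $X_t(i)\in\{0,1\}$ indicates a spike. Given the past $\mathcal F_t$, the variables $X_{t+1}(i)$ are independent, with
$$\mathbb P(X_{t+1}(i)=1\mid\mathcal F_t)=\varphi_i\Big(\sum_jW_{j\to i}\sum_{s=L^i_t+1}^tg_j(t+1-s)X_s(j)\Big).$$
Here $L_t^i$ is the last spike of $i$ at or before $t$, and $W_{i\to i}=0$. The initial past is arbitrary, provided every neuron has fired in it.

We use only Assumptions 1–3 of [2]:

- $\sup_i\sum_j|W_{j\to i}|<\infty$;
- the $g_j(t)$ are positive and, for each $t$, bounded in $j$;
- each $\varphi_i$ is $C^1$ and strictly increasing, with values in $[p_*,1-p_*]$ for some $p_*>0$.

Let $\mathcal K_i=\big[-\sum_kW^-_{k\to i}g_k(1),\ \sum_kW^+_{k\to i}g_k(1)\big]$, and define
$$m_{ij}=\min\big\{|\varphi_i(u')-\varphi_i(u)|:\ u,u'\in\mathcal K_i,\ u'-u=W_{j\to i}g_j(1)\big\}.$$
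For every edge, $m_{ij}$ is positive and is at least the separation constant $m_i$ of [2].

Let $B=\lfloor T/3\rfloor$. With sums over $t\in\{1,4,\dots,3B-2\}$ and $0/0=0$, put
$$\hat q_j=\frac{\sum_tX_t(j)X_{t+1}(j)}{\sum_tX_t(j)},$$
$$S_{ij}=\frac1B\sum_tX_t(j)\big(X_{t+1}(j)-\hat q_j\big)\,X_t(i)\big(1-X_{t+1}(i)\big)X_{t+2}(i).$$

**Theorem 3.** Record any $n$ neurons.

(a) Let $\eta>0$. With probability at least $1-4n^2e^{-2B\eta^2}$, all recorded pairs $i\neq j$ satisfy
$$W_{j\to i}=0\ \Rightarrow\ |S_{ij}|\le2\eta,\qquad p_*^4m_{ij}>8\eta\ \Rightarrow\ \operatorname{sign}(W_{j\to i})\,S_{ij}>2\eta.$$
Hence thresholding with $\eta=T^{-1/4}$ recovers the signed graph on the recorded set eventually almost surely. If all its edges have $m_{ij}\ge m$, then time $O(p_*^{-8}m^{-2}\log(n/\delta))$ suffices for error probability $\delta$.

(b) Let $p_*\le1/4$, $m\le1/8$ and $\delta\le1/4$. Any estimator with error probability at most $\delta$ on all such networks needs $T\ge\frac1{448}m^{-2}\log\frac{n-1}\delta$, even if no neuron is hidden.

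## 3. Moving one spike in a large network

A spike may strongly affect arbitrarily many neurons, so its likelihood ratio has no uniform bound. We bound its effect on a given observable instead. The next lemma is a higher-order, history-dependent version of the smoothness estimate for particle systems in [14, Chapter I].

Let $J$ be finite and let $E=J\times(0,4]$. Write $dz$ for counting measure times Lebesgue measure, and $t_z$ for the time of $z\in E$. For a finite configuration $x$ on $E$, with multiplicities allowed, put $D_yG(x)=G(x+y)-G(x)$. For a tuple $Y$, put $D_Y=\prod_{y\in Y}D_y$.

For $s$ in an open interval, let $\lambda^s(z,x)\ge0$ depend only on the points of $x$ before $t_z$. Write $\mathbf E^s$ for expectation over the point process $X$ on $E$ with this intensity.

**Lemma 4.** Let $q\ge0$ be an integer and let $A\ge1$. Let $m:E\to[0,\infty)$ be bounded and Borel, with $\int m\le A$. Set
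$$\Omega(x)=\prod_{y\in x}(1+m(y)),\qquad a\big((k,u),(l,v)\big)=a_{kl}\mathbf 1_{v<u},$$
where $a_{kl}\ge0$ and $\sum_la_{kl}\le A$. Suppose that $\lambda^s$ and $G^s$ are Borel and $C^q$ in $s$, and that whenever $r+|Y|\le q$,
$$|\partial_s^rD_Y\lambda^s(z,x)|\le A\prod_{y\in Y}a(z,y),\qquad|\partial_s^rD_YG^s(x)|\le\Omega(x)\prod_{y\in Y}m(y).\tag{2}$$
Then $|\partial_s^r\,\mathbf E^sG^s(X)|\le C(A,q)$ for $r\le q$. The constant does not depend on $|J|$ or $\sup m$.

*Proof.* The operators
$$\mathcal A_uG(x)=\sum_{k\in J}\lambda^s((k,u),x)\,D_{(k,u)}G(x)$$
generate a Markov jump process on configurations. Let $P_{u,v}$ be its transition operators, and set $G_u=P_{u,4}G^s$. Then $\mathbf E^sG^s(X)=G_0(\emptyset)$. Since $\mathcal A_u\Omega\le A\sum_km(k,u)\,\Omega$, we have
$$P_{u,v}\Omega\le e^{A^2}\Omega.\tag{3}$$

The operators $D_y$ and $\partial_s^r\mathcal A_u$ are bounded for the norm $\sup|G|/\Omega$, with bounds depending on $|J|$ and $\sup m$. The Dyson series for $G_u$ can therefore be differentiated term by term. Fix $s$. For $r+|Y|\le q$, the function
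$$g_r(Y)=\sup_{u,x}\frac{|\partial_s^rD_YG_u(x)|}{\Omega(x)}$$
is bounded. It is Lebesgue measurable, since its strict superlevel sets are projections of Borel sets.

Apply $\partial_s^rD_Y$ to the backward equation $-\partial_uG_u=\mathcal A_uG_u$. Use the product rule
$$D_Y(fg)(x)=\sum_{Y'\subset Y}D_{Y'}f(x)\,D_{Y\setminus Y'}g(x+Y').$$
The function $f_u=\partial_s^rD_YG_u$ then solves $-\partial_uf_u=\mathcal A_uf_u+S_u$, where, with $z=(k,u)$,
$$S_u(x)=\sum_k\sum_{(r',Y')\ne(0,\emptyset)}\binom r{r'}\,\partial_s^{r'}D_{Y'}\lambda^s(z,x)\;\partial_s^{r-r'}D_zD_{Y\setminus Y'}G_u(x+Y').$$
Duhamel's formula gives $f_u=P_{u,4}f_4+\int_u^4P_{u,v}S_v\,dv$. By (2) and (3), with $C_0=2^qAe^{A^2}$,
$$g_r(Y)\le C_0\prod_{y\in Y}m(y)+C_0\sum_{(r',Y')\ne(0,\emptyset)}\int_E g_{r-r'}(Y\setminus Y',z)\prod_{y\in Y'}a(z,y)(1+m(y))\,dz.\tag{4}$$

Put $M(t)=t+\int_{t_y<t}m(y)\,dy$, so that $M\le4+A$. Let $\theta=2(q+1)AC_0$ and $\nu(dy)=e^{\theta M(t_y)}dy$. Then
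$$\int a(z,y)(1+m(y))\,\nu(dy)\le A\int_0^{t_z}M'(v)e^{\theta M(v)}dv\le\frac A\theta e^{\theta M(t_z)}.\tag{5}$$

For $r+\ell\le q$, let $\Gamma_{r,\ell}=\int g_r\,d\nu^{\otimes\ell}$, which is finite. Integrate (4) against $\nu^{\otimes\ell}$. By (5), the $\ell$ terms with $r'=0$ and $|Y'|=1$ contribute at most
$$\frac{\ell AC_0}{\theta}\,\Gamma_{r,\ell}\le\tfrac12\Gamma_{r,\ell}.$$
The first term of (4) contributes at most $C(A,q)$. Each remaining term contributes at most $C(A,q)\,\Gamma_{r-r',\,\ell+1-|Y'|}$. That pair of indices has sum at most $q$ and precedes $(r,\ell)$ lexicographically.

Induction gives $\Gamma_{r,\ell}\le C(A,q)$. Finally, $|\partial_s^rG_0(\emptyset)|\le\Gamma_{r,0}$. ∎

## 4. The indirect part of the correlogram is smooth

In Sections 4 and 5, the constants $c,C>0$ depend only on $\alpha$ and $K$.

Fix a recorded pair $(j,i)$ and a block. Shift time so that the block is $(0,4]$, and condition on the past of the whole network. Define
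$$\omega_l=\|h_{il}\|+\|h_{jl}\|,\qquad R=\sum_{\text{past spikes }(l,u)}\omega_le^{u/K}.$$
Note that $\sum_l\omega_l\le2K$. Let $\rho(s,t)$ be the conditional sub-probability density of $(s_b,t_b)$ on the event that the block is usable. The expected correlogram is
$$\psi(u)=\int\chi(s)\rho(s,s+u)\,ds,\qquad0<u<2.$$

**Proposition 5.** There is a decomposition $\psi=\psi^0+\psi^1$, with $\psi$ and $\psi^0$ taking values in $[0,K^2]$, such that:

(a) For $0<p\eta<u<2$,
$$\Big|\sum_{r=0}^p(-1)^r\binom pr\psi^0(u-r\eta)\Big|\le C(1+R)^{2\alpha}\eta^p.$$

(b) If $h_{ij}$ vanishes on $(-\infty,u]$, then $\psi^1(u)=0$. If $h_{ij}$ is a $\beta$-synapse, then
$$\sigma\psi^1(d+v)\ge Wv^{\beta-1}\big(ce^{-CR}-Cv\big)\qquad(0<v\le1/K).$$

*Proof.* **Step 1: the decomposition.** Let $J=I\setminus\{i,j\}$. Let $\lambda^s$ be the intensity of the neurons in $J$ when, during the block, $i$ is silent and $j$ fires only at time $s$.

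For a configuration $x$ on $J\times(0,4]$ and $k\in\{i,j\}$, let $V_k$ denote the input to $k$ produced by the past and by $x$. Let $L_k\le0$ be the last spike time of $k$ on entering the block, or the initial time if there is none. Put
$$U^0_k(u)=V_k(u)-\varrho_ke^{-\gamma_k(u-L_k)}V_k(L_k),\qquad\lambda^0_k(u)=\phi_k(u,u-L_k,U_k^0(u)).$$
The spike of $j$ at $s$ changes these intensities to
$$\lambda^1_i(u,s)=\phi_i\big(u,u-L_i,U^0_i(u)+h_{ij}(u-s)\big),$$
$$\lambda_j^1(u,s)=\phi_j\big(u,u-s,V_j(u)-\varrho_je^{-\gamma_j(u-s)}V_j(s)\big)\qquad(u>s).$$

A point process with bounded intensities has Janossy density equal to the product of the intensities at its points, times the exponential of minus their total integral [15]. Separating the factors of $i$ and $j$ gives
$$\rho(s,t)=\mathbf E^s\Big[\Pi\;\lambda_i^1(t,s)\,e^{-\int_0^t\lambda_i^1(u,s)du}\Big],$$
where
$$\Pi=\lambda_j^0(s)\exp\Big(-\int_0^s\lambda_j^0(u)\,du-\int_s^t\lambda_j^1(u,s)\,du\Big).$$

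Now remove the direct effect of this one spike on $i$, and keep all its indirect effects:
$$\rho^0(s,t)=\mathbf E^s\Phi(s,t,X),\qquad\Phi=\Pi\;\lambda_i^0(t)\,e^{-\int_0^t\lambda_i^0(u)du}.$$
Define $\psi^0(u)=\int\chi(s)\rho^0(s,s+u)\,ds$ and $\psi^1=\psi-\psi^0$. The bounds by $K^2$ and the first claim of (b) are immediate.

Write $\omega(x)=\sum_{(l,u)\in x}\omega_l$. By (1) and $\gamma_k\ge1/K$, for $k\in\{i,j\}$, $u>0$ and $r<\alpha$,
$$|V_k^{(r)}(u)|\le R+\omega(x),\qquad e^{-\gamma_k(u-L_k)}|V_k(L_k)|\le R.\tag{6}$$

**Step 2: the direct effect.** Let $s\in(1,2)$ and $t=s+d+v$. Both ages $s-L_j$ and $t-L_i$ exceed $1$. By (A2), (6) and $|h_{ij}|\le K$,
$$\Pi\ge ce^{-C(R+\omega(x))},\qquad\sigma\big(\lambda_i^1(t,s)-\lambda^0_i(t)\big)\ge ce^{-C(R+\omega(x))}Wv^{\beta-1}.$$
The two survival factors of $i$ are at least $e^{-4K}$. They differ by at most $\int_0^t|\lambda_i^1-\lambda_i^0|\le K^2Wv^\beta$. Hence
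$$\sigma(\rho-\rho^0)(s,t)\ge Wv^{\beta-1}\big(c\,\mathbf E^se^{-C(R+\omega(X))}-Cv\big).$$
Since $\mathbf E^s\omega(X)\le8K^2$, Jensen's inequality and integration against $\chi$ prove (b).

**Step 3: reduction to smooth kernels.** Convolve every kernel with a smooth probability density supported in $(0,\eta')$, where $\eta'\le1$. This increases norms by a factor of at most $2$. As $\eta'\to0$, the kernels converge boundedly and, by left-continuity, pointwise. Dominated convergence in the Janossy formula shows that $\psi^0$ converges pointwise.

It therefore suffices to assume smooth kernels and prove
$$|\partial_u^p\psi^0(u)|\le C(1+R)^{2\alpha}.\tag{7}$$
In this case $\rho^0$ is $C^p$ on $\{0<s<t<4\}$. Indeed, the derivatives of $\Phi$ and of the Janossy density grow at most exponentially in the number of points.

**Step 4: the hypothesis of Lemma 4 on $\lambda^s$.** Take $q=\alpha-1$, $a_{kl}=\|h_{kl}\|$ for $l\ne k$, and $a_{kk}=1$. Fix $k\in J$.

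Adding a point of a neuron $l\ne k$ shifts $U_k(u)$ by at most $2\|h_{kl}\|$. The shift depends neither on $s$ nor on the other points of neurons different from $k$. By (1), the $s$-derivatives of $U_k(u)$ of orders $1,\dots,q$ are at most $2K$.

So (A1) gives the first bound in (2) when $Y$ contains no point of $k$. Each difference at a point of $k$ costs at most a factor $2$. Any difference at a time not earlier than $u$ vanishes. Thus the first bound in (2) holds with $A=C$.

**Step 5: the hypothesis of Lemma 4 on the observable.** Fix $t$. For $y=(l,u)$, define
$$b(y)=|h_{il}^{(\alpha)}(t-u)|,\qquad1+m(y)=(1+\omega_l)^{2\alpha}(1+b(y)).$$
Let $\mu(t)$ be the sum of $b$ over all past spikes. By (A3),
$$\int_Em\le C,\qquad\int_0^4\mu(t)\,dt\le R.\tag{8}$$
We claim that for $0<s<t$ and $r+|Y|\le\alpha-1$,
$$|\partial_s^rD_Y\partial_t^\alpha\Phi(s,t,x)|\le C(1+R)^{2\alpha}(1+\mu(t))\,\Omega(x)\prod_{y\in Y}m(y).\tag{9}$$

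The function $\Phi$ depends on $x$ only through $V_i$ and $V_j$, which are affine in $x$. It is therefore defined on weighted configurations $x+\sum_{y\in Y}\theta_yy$. The difference $D_Y$ is the integral of $\prod_y\partial_{\theta_y}$ over $\theta\in[0,1]^Y$.

Expand all derivatives by the chain rule, including the boundary terms of the time integrals. This gives at most $C$ terms. Each is a product, possibly under time integrals, of bounded factors and the following factors, with $k\in\{i,j\}$:

- at most $2\alpha$ factors of the form $V_k^{(r')}$ or $e^{-\gamma_k(\,\cdot\,-L_k)}V_k(L_k)$;
- for each $y=(l,u)\in Y$, exactly one factor $h_{kl}^{(r')}(\,\cdot\,-u)$.

When $r'<\alpha$, factors of the first kind are at most $C(1+R+\omega(x))$ by (6). Factors of the second kind are then at most $\omega_l$ by (1).

There are fewer than $\alpha$ derivatives in $s$, and differentiating an upper limit of integration uses up one derivative in $t$. So $r'=\alpha$ occurs only if all the $t$-derivatives fall on $V_i(t)$ in the factor $\lambda_i^0(t)$. Each term therefore has at most one such factor. In absolute value it is either $b(y)$ for some $y\in Y$, or
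$$|V_i^{(\alpha)}(t)|\le\mu(t)+\sum_{y\in x}b(y)+\sum_{y\in Y}b(y).$$
Now $\omega_l$, $b(y)$ and $\omega_lb(y)$ are all at most $m(y)$. Moreover,
$$(1+\omega(x))^{2\alpha}\Big(1+\sum_{y\in x}b(y)\Big)\le\Omega(x).$$
This proves (9).

**Step 6: conclusion.** Apply Lemma 4 to $\partial_t^\alpha\Phi$, divided by the prefactor in (9). We obtain
$$|\partial_s^r\partial_t^\alpha\rho^0(s,t)|\le C(1+R)^{2\alpha}(1+\mu(t))\qquad(r\le\alpha-1).\tag{10}$$
In the terms of Step 5 that contain $V_i^{(\alpha)}(t)$, all $t$-derivatives have been used, so at most $\alpha-1$ other factors of the first kind remain. The prefactor in (9) and (10) can therefore be replaced by
$$C\big((1+R)^{2\alpha}+(1+R)^{\alpha-1}\mu(t)\big).\tag{11}$$

Differentiate $\psi^0$ a total of $\alpha$ times and change variables:
$$\partial_u^\alpha\psi^0(u)=\int\chi(t-u)\,(\partial_t^\alpha\rho^0)(t-u,t)\,dt.$$
The remaining $\alpha-1$ derivatives fall on $\chi$ or on the first argument of $\partial_t^\alpha\rho^0$. Integrating (11) over $t$ and using (8) gives (7). ∎

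## 5. Proof of Theorem 2 and of the upper bound

Fix a pair. Let $\mathcal G_b$ be the history of the whole network at the start of block $b$. Let $R_b,\psi_b,\psi_b^0,\psi_b^1$ be the corresponding quantities from Section 4.

**Controlling the past.** Put $Z_b=\sum_l\omega_lN_l(\text{block }b)$ and $\vartheta=e^{-4/K}$. Since intensities are at most $K$,
$$\mathbb E[e^{Z_b}\mid\mathcal G_b]\le\exp\Big(4K\sum_l(e^{\omega_l}-1)\Big)\le C.$$
In particular, $\mathbb E[1+\varepsilon^pZ_b^{2\alpha}\mid\mathcal G_b]\le1+C\varepsilon^p$. Multiply over blocks and apply Markov's inequality. Outside an event of probability at most $2e^{-B\varepsilon^p}$,
$$\sum_bZ_b\le CB,\qquad\sum_b\log(1+\varepsilon^pZ_b^{2\alpha})\le CB\varepsilon^p.\tag{12}$$

We have $R_b\le\sum_{b'<b}\vartheta^{b-1-b'}Z_{b'}$. The first bound in (12) gives $\sum_bR_b\le CB$, so by Jensen's inequality
$$\frac1B\sum_be^{-CR_b}\ge c.\tag{13}$$
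Hölder's inequality gives $R_b^{2\alpha}\le C\sum_{b'<b}\vartheta^{b-1-b'}Z_{b'}^{2\alpha}$. Also $\sum_{r\ge0}\min(1,\vartheta^ry)\le C\log(1+y)$ for $y\ge0$. The second bound in (12) therefore yields
$$\frac1B\sum_b\min\{1,\varepsilon^p(1+R_b)^{2\alpha}\}\le C\varepsilon^p.\tag{14}$$

**Noise and bias.** Write $\Delta(\tau)=B^{-1}\sum_b\xi_b$. Then $|\xi_b|\le2^p$, $\mathbb E[\xi_b^2\mid\mathcal G_b]\le C\varepsilon$, and
$$\mathbb E[\xi_b\mid\mathcal G_b]=\int_\tau^{\tau+\varepsilon}\sum_{r=0}^p(-1)^r\binom pr\psi_b(u-3r\varepsilon)\,du.\tag{15}$$

Freedman's inequality [16] concerns a martingale with increments bounded by $a$ and total conditional variance at most $V$. It bounds the probability of a deviation $x$ by $2\exp(-x^2/(2V+2ax))$. Hence $\Delta(\tau)$ is within $\varepsilon^{2\alpha}$ of the average of (15), except with probability $2\exp(-cB\varepsilon^{4\alpha-1})$.

Let $\Delta^1(\tau)$ be the average of (15) with $\psi_b^1$ in place of $\psi_b$. By Proposition 5(a) and (14), the $\psi_b^0$ contribute at most $C\varepsilon^{p+1}=C\varepsilon^{2\alpha}$. Take a union bound over pairs and grid points. With the probability stated in Theorem 2, (13) holds for all pairs and
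$$|\Delta(\tau)-\Delta^1(\tau)|\le C_1\varepsilon^{2\alpha}\tag{16}$$
holds for all pairs and grid points. This defines $C_1$.

**Correctness.** If $h_{ij}=0$, then $\Delta^1=0$ and nothing is reported.

Let $h_{ij}$ be a $\beta$-synapse, and let $\tau^*$ be the multiple of $\varepsilon$ in $[d+\varepsilon,d+2\varepsilon)$. It belongs to the grid if $\varepsilon_0$ is small. For $\tau\le\tau^*$, the terms with $r\ge1$ in (15) involve only lags below $d$, where $\psi_b^1$ vanishes. The term $r=0$ involves lags at most $d+3\varepsilon$. For small $\varepsilon_0$, Proposition 5(b) and (13) give
$$\sigma\Delta^1(\tau)\ge cW\int_\tau^{\tau+\varepsilon}(u-d)^{\beta-1}\mathbf 1_{u>d}\,du\ge0.$$

In particular, $\sigma\Delta^1(\tau^*)\ge cW\varepsilon^\beta$. This exceeds $2C_1\varepsilon^{2\alpha}$ when $W\ge C\varepsilon^{2\alpha-\beta}$. By (16), the threshold is crossed at $\tau^*$, and every crossing at or before $\tau^*$ has sign $\sigma$. There is no crossing at $\tau\le d-\varepsilon$, since $\Delta^1$ vanishes there. This proves Theorem 2. ∎

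For $\beta<2\alpha$, the choice $\varepsilon=(w/C)^{1/(2\alpha-\beta)}$ gives the upper bound in Theorem 1(a).

## 6. The lower bounds

We build hidden feedforward circuits that cancel all of a synapse except the first instants of its onset. The testing step is the standard second-moment method.

**Lemma 6.** Let $P_1,\dots,P_M$ have densities $\Lambda_1,\dots,\Lambda_M$ with respect to $P_0$. Suppose that $E_0\Lambda_a\Lambda_{a'}=1$ for $a\ne a'$ and that $E_0\Lambda_a^2\le e^{\mathcal I}$. If a test of $P_0$ against these alternatives has error probability at most $\delta\le1/4$ under each of $P_0,\dots,P_M$, then
$$\mathcal I\ge\tfrac17\log(M/\delta).$$

*Proof.* Apply Cauchy–Schwarz to the rejection indicator and $M^{-1}\sum_a\Lambda_a$. This gives $(1-\delta)^2\le\delta(1+e^{\mathcal I}/M)$. Hence $e^{\mathcal I}\ge\frac5{16}M/\delta\ge(M/\delta)^{1/7}$, because $M/\delta\ge4$. ∎

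### The null network

Choose a smooth $\phi:\mathbb R\to[\frac12,\frac32]$ with bounded derivatives, such that $\phi(v)=1+v$ for $|v|\le\frac14$ and $\phi'(v)\ge ce^{-|v|}$. Choose a smooth $\zeta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

Take all $\varrho_k=0$. Neuron $1$ has rate function $\zeta(a)\phi(v)$ and receives no input. Its spikes are more than $\frac12$ apart, and there are at most $2T$ of them in $(0,T]$. Every other neuron has rate function $\phi(v)$. Let $P_0$ be the law of the recording when there are no synapses.

### Hidden neurons can imitate a smooth kernel

**Lemma 7.** Let $f=e_\alpha*e_\alpha*q$, where $q$ is supported in $[0,\infty)$ and $\int e^{u/2}|q(u)|\,du\le1$. Fix $T$ and a recorded neuron $i\ne1$. There is a sequence of finite hidden populations, with inputs only from $1$ and outputs only to $i$, such that:

- the added kernels have total norm at most $C(\alpha)$ at each neuron;
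- the added input to $i$ converges to $f*N_1$ in $L^1(\mathbb P\otimes dt)$ on $(0,T]$.

*Proof.* The spikes of neuron $1$ are $\frac12$-separated, so there is $c_0=c_0(\alpha)>0$ with $c_0\,e_\alpha*N_1\le\frac14$ always. A *relay* receives the kernel $c_0e_\alpha$ from neuron $1$. Its intensity is exactly $1+c_0\,e_\alpha*N_1$. A *control* receives no input and has intensity $1$.

Given $b\in\mathbb R$ and $\ell\ge0$, connect $H$ relays to $i$ with kernel $\frac b{c_0H}e_\alpha(\cdot-\ell)$. Connect $H$ controls to $i$ with the opposite kernel. The total norm of these kernels is at most $C(\alpha)|b|e^{\ell/2}$.

Given $N_1$, these neurons are independent Poisson processes. Their total input to $i$ at time $t$ has conditional mean $b\,(e_\alpha*e_\alpha*N_1)(t-\ell)$ and variance $O(1/H)$.

Now take a fine partition $(\ell_r)$ of a long interval $[0,L]$, and put $b_r=\int_{\ell_r}^{\ell_{r+1}}q$. Then $\sum_r|b_r|e^{\ell_r/2}\le1$. The function $e_\alpha*e_\alpha$ is bounded and uniformly continuous, so $\sum_rb_r(e_\alpha*e_\alpha)(\cdot-\ell_r)$ approximates $f$ uniformly. Use one group of relays and controls for each $(b_r,\ell_r)$, and take $H$ large. ∎

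### The alternatives

Let $\varepsilon\le\frac12$. Consider the $\lfloor1/(2\varepsilon)\rfloor$ delays $d=\frac12,\frac12+\varepsilon,\dots$ with $d+\varepsilon\le1$. For one such $d$ and one $i\in\{2,\dots,n\}$, add the synapse
$$h_{i1}(d+v)=2w\,v^{\beta-1}e^{-v}\mathbf 1_{v>0}.$$
It is a $\beta$-synapse of size $w$. Its norm is at most $C(\alpha,\beta)w$, because $\beta\ge\alpha$.

Let $f(d+v)=-h_{i1}(d+v)\,\zeta(v/\varepsilon)$. The function $e_\alpha*e_\alpha$ is the causal Green function of $(1+\partial)^{2\alpha}$. Therefore $f=e_\alpha*e_\alpha*q$ with
$$q(d+v)=-2w\,e^{-v}\,\partial_v^{2\alpha}\big[v^{\beta-1}\zeta(v/\varepsilon)\big].$$
The last derivative vanishes for $v<\varepsilon/2$ and is $O(\varepsilon^{\beta-1-2\alpha})$ on $[\varepsilon/2,\varepsilon]$. For $v>\varepsilon$ it equals $(\beta-1)\cdots(\beta-2\alpha)\,v^{\beta-1-2\alpha}$, which is zero when $\beta=2\alpha$. In all cases,
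$$\int e^{u/2}|q(u)|\,du\le C_2\,w\,(1+\varepsilon^{\beta-2\alpha}),\qquad C_2=C_2(\alpha,\beta).\tag{17}$$

Suppose that the right side of (17) is at most $1$ and that $w\le1/8$. Add the populations of Lemma 7. For $K\ge K_0(\alpha,\beta)$, the resulting networks belong to the class of Theorem 1. Their input $V_i$ converges to $r_d*N_1$, where
$$r_d=h_{i1}+f,\qquad0\le r_d\le2w\varepsilon^{\beta-1}\mathbf 1_{(d,d+\varepsilon]}.$$

Neuron $i$ has no outputs and $\phi$ is Lipschitz. Coupling by thinning shows that the laws of the recording converge in total variation to a law $P_{i,d}$. Under $P_{i,d}$, given $N_1$, the train $N_i$ is Poisson with intensity $1+r_d*N_1$. The other trains are as under $P_0$.

An estimator that succeeds on the whole class returns a nonempty graph with probability at least $1-\delta$ under each approximating network. It therefore does so under each $P_{i,d}$. Under $P_0$ it does so with probability at most $\delta$.

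The Poisson likelihood ratios satisfy
$$E_0[\Lambda_{i,d}\Lambda_{i',d'}\mid N_1]=\exp\Big(\mathbf 1_{i=i'}\int_0^T(r_d*N_1)(r_{d'}*N_1)\,dt\Big).$$
The intervals $u+(d,d+\varepsilon]$ are pairwise disjoint as $u$ ranges over the spikes of neuron $1$ and $d$ over the chosen delays. So the exponent is zero for distinct alternatives, and at most $8Tw^2\varepsilon^{2\beta-1}$ for equal ones. Lemma 6 gives
$$8Tw^2\varepsilon^{2\beta-1}\ge\frac17\log\frac{(n-1)\lfloor1/(2\varepsilon)\rfloor}\delta.\tag{18}$$

**Case $\beta<2\alpha$.** Take $\varepsilon=(2C_2w)^{1/(2\alpha-\beta)}$. For small $w$, the right side of (17) is at most $1$. The quantity $w^2\varepsilon^{2\beta-1}$ is a constant multiple of $w^\kappa$, since
$$2+\frac{2\beta-1}{2\alpha-\beta}=\frac{4\alpha-1}{2\alpha-\beta}.$$
Thus (18) gives the lower bound in Theorem 1(a).

**Case $\beta\ge2\alpha$.** If $w\le1/(2C_2)$, the right side of (17) is at most $1$ for every $\varepsilon\le\frac12$. Letting $\varepsilon\to0$ contradicts (18) for any finite $T$. This completes the proof of Theorem 1. ∎

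## 7. Proof of Theorem 3

Immediately after a spike of $j$, its next output is a coin toss that is independent of the rest of the network. The presynaptic reset thus supplies a randomized experiment. The postsynaptic reset was used in [5], and refractoriness is used as an instrumental variable for stimulation experiments in [17].

**(a)** Let $q_k=\varphi_k(0)$. Let $Z_t$ be the summand of $S_{ij}$ with $q_j$ in place of $\hat q_j$. Put
$$\Sigma_t=\sum_{k\ne i,j}W_{k\to i}g_k(1)X_{t+1}(k).$$

Condition on $\mathcal F_t$, and suppose that $X_t(i)=X_t(j)=1$. Then $X_{t+1}(i)$, $X_{t+1}(j)$ and $\Sigma_t$ are independent. The first two are Bernoulli with parameters $q_i$ and $q_j$. If $X_{t+1}(i)=0$, then $i$ fires at time $t+2$ with probability $\varphi_i(\Sigma_t+W_{j\to i}g_j(1)X_{t+1}(j))$. Therefore
$$\mathbb E[Z_t\mid\mathcal F_t]=X_t(i)X_t(j)\,(1-q_i)\,q_j(1-q_j)\;\mathbb E\big[\varphi_i(\Sigma_t+W_{j\to i}g_j(1))-\varphi_i(\Sigma_t)\,\big|\,\mathcal F_t\big].$$

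This is exactly zero when $W_{j\to i}=0$, whatever the hidden neurons do. Otherwise, both arguments of $\varphi_i$ lie in $\mathcal K_i$. We also have $(1-q_i)q_j(1-q_j)\ge p_*^2/2$ and $\mathbb E[X_t(i)X_t(j)\mid\mathcal F_{t-1}]\ge p_*^2$. Hence
$$\operatorname{sign}(W_{j\to i})\,\mathbb E[Z_t\mid\mathcal F_{t-1}]\ge p_*^4m_{ij}/2.$$

The variables $Z_t$ and $X_t(j)(X_{t+1}(j)-q_j)$ are $\mathcal F_{t+2}$-measurable and lie in an interval of length $1$. The second has conditional mean zero. By the Azuma–Hoeffding inequality, each of
$$\Big|\frac1B\sum_t\big(Z_t-\mathbb E[Z_t\mid\mathcal F_{t-1}]\big)\Big|\le\eta,\qquad\Big|\frac1B\sum_tX_t(j)\big(X_{t+1}(j)-q_j\big)\Big|\le\eta$$
fails with probability at most $2e^{-2B\eta^2}$. The second inequality implies
$$\Big|S_{ij}-\frac1B\sum_tZ_t\Big|\le|\hat q_j-q_j|\,\frac1B\sum_tX_t(j)\le\eta.$$
A union bound over pairs proves the two implications. Strong consistency follows from the Borel–Cantelli lemma. The recording time follows by taking $\eta=p_*^4m/9$.

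**(b)** Take $I=\{1,\dots,n\}$, $\varphi_i(u)=\frac12+\frac14\tanh u$ and $g_j(t)=2^{1-t}$. Under $P_0$ there are no edges, so all spikes are fair coin tosses.

Under $P_a$, for $a=2,\dots,n$, the only edge is $1\to a$, with weight $W=8m\le1$. Then $m_{a1}=\frac14\tanh W\ge m$. The spiking probability of $a$ is always within $W/2$ of $\frac12$, so $E_0\Lambda_a^2\le(1+W^2)^T$.

Under $P_0$, given the train of neuron $1$, the $\Lambda_a$ are independent with mean $1$. Lemma 6 gives $64Tm^2\ge\frac17\log\frac{n-1}\delta$. ∎

## 8. Scope

The continuous-time results assume bounded rates and positive delays between recorded neurons. They therefore do not contain the zero-delay results of [5–7]. Synapses to or from hidden neurons may have zero delay.

The rates are sharp in $n$, $w$ and $\delta$. The dependence on $K$ has not been optimized, and the estimator uses $\alpha$ and $K$ to set its threshold. The lower bounds use arbitrarily many hidden neurons, so they leave open the optimal rate when the number of hidden neurons is known and small.
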